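\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\#\mathrm{CC}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbb{T}}

\title{Speciation by extinction of intermediates:\\ the macroevolution of the
split-and-drift process\\ and of other neutral models}
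\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split-and-drift random graph records which of $n$ populations can
interbreed, and its connected components play the role of species. We derive
the macroevolutionary process that these species follow. We do so for a general
class of models, in which populations reproduce as in the Moran model and lose
the ability to interbreed through local, irreversible changes.

Using a lookdown construction, we show that the speciation rate is
nondecreasing in $n$. Whenever it stays bounded, the species tree converges,
with its abundances, to a locally finite tree. In this limit, divergence never
splits a species directly: every speciation is caused by the extinction of a
family of intermediate populations, and every daughter inherits a positive share
of its mother. We also prove a monotonicity law for the species abundance
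distribution of all these models. For the split-and-drift process with
parameter $r$, the limiting speciation rate is $r(2r+1)$, and the fraction of
speciations caused by an edge removal is of order $\min(1,r/n)$. Finally, in the
intermediate regime, the clade of a typical species converges to a random tree
that has no parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we derive the macroevolution of species from microscopic models
whose rules make no mention of species. Our starting point is the
split-and-drift process of Bienvenu, D\'ebarre and Lambert~\cite{BDL}. This is
an evolving graph whose vertices are populations, whose edges indicate the
ability to interbreed, and whose connected components can be read as species.
The results of~\cite{BDL} describe the graph at a fixed time. Here we follow its
components through time and identify the limit of the tree that they form.
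Limits of graphs evolving by resampling have been built before, in the space of
graphons~\cite{AHR} and for graphs whose components are complete~\cite{GHKW}.
They do not give access to our question, because a vanishing fraction of the
vertices can hold a component together. As we will see, this is what happens
just before every speciation.

We start with the biological question, and define the models in
Section~\ref{secModels}.

\subsection{Biological context}

Macroevolution is usually described by lineage-based models, in which species
are particles that split and die at prescribed rates. The neutral theory of
biodiversity works with individuals instead, but it still postulates a mode of
speciation, such as point mutation, random fission~\cite{Hubbell,EH} or
protracted speciation~\cite{Rosindell}. Its predictions depend strongly on this
choice.

A more ambitious program is stated in~\cite{BDL} and developed in the
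review~\cite{Couvert}. One specifies only how populations reproduce and diverge,
and one deduces speciation rates, species abundances and phylogenies. The
dynamics of species defined as clusters of populations has been studied by
simulations and approximations, notably by Gavrilets, Acton and
Gravner~\cite{GAG}; see also~\cite{Melian,Costa}. We know of no limit theorem
for the tree formed by the components of an interbreeding graph when
interbreeding is not transitive.

A cluster can break in two ways. Divergence can remove the last link between two
of its parts, or the last population that bridges them can disappear. The second
mechanism goes back to Darwin, who attributed the gaps between species in large
part to the extinction of intermediate forms~\cite[Chapter~VI]{Darwin}. We show
that it is the only one left in the limit, in every model of our class whose
speciation rate stays bounded.

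\subsection{Formal description of the models} \label{secModels}

Let $E$ be a countable set of \emph{dissimilarities}, and let $A\subset E$ be a
subset containing a distinguished element $0$. A configuration of $n$
populations is a symmetric array $x=(x_{ij})\in E^{n\times n}$ with zero
diagonal. Its \emph{interbreeding graph} has vertex set $[n]=\{1,\dots,n\}$, and
$i\neq j$ are adjacent when $x_{ij}\in A$. For a map $f\colon[m]\to[n]$ we write
$x\circ f=(x_{f(i)f(j)})$.

\begin{definition}
A \emph{neutral model} consists of sets $\mathcal X_n$ of configurations,
$n\ge1$, stable under all the operations $x\mapsto x\circ f$, and of a Markov
jump process with bounded rates on each $\mathcal X_n$, called the
\emph{divergence chain}, such that:
\begin{itemize}
\item[(N)] \textbf{Neutrality:} for every injection $f\colon[m]\to[n]$, the map
$x\mapsto x\circ f$ sends the divergence chain on $\mathcal X_n$ to the
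divergence chain on $\mathcal X_m$.
\item[(I)] \textbf{Irreversibility:} no jump creates an edge.
\item[(L)] \textbf{Locality:} the edges removed by a jump have a common
endpoint.
\end{itemize}
The \emph{$n$-system} is the process on $\mathcal X_n$ that follows the
divergence chain and in which, for each ordered pair $i\ne j$, population $j$ is
replaced by a copy of population $i$ at rate $1/2$. That is, $x$ becomes
$x\circ f$, where $f(j)=i$ and $f$ fixes the other points.
\end{definition}

From any state, the $n$-system reaches the null array within one unit of time
with probability bounded below. It therefore has a unique stationary law, which
is exchangeable. We always consider its stationary version, indexed by $t\in\R$.

We have two families of examples in mind.

\begin{enumerate}
\item \textbf{The split-and-drift process.} Here $E=\{0,1\}$, $A=\{0\}$, and
each edge is removed at rate $r>0$. The stationary graph is the graph $G_{n,r}$
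of~\cite{BDL}, and the time scale is that of~\cite[Section~2.2]{BDL}.
\item \textbf{Mutation models.} Here $x_{ij}$ records, possibly with other
information, the number $h_{ij}$ of mutations that separate $i$ from $j$. The
jumps are mutations. They hit each population $i$ at rate $\mu$, add one to
$h_{ij}$ for all $j\ne i$, and only alter the entries involving $i$. The model
has \emph{order at least $k$} if $h_{ij}<k$ implies $x_{ij}\in A$. In the
threshold model, $i$ and $j$ are adjacent exactly when $h_{ij}<k$; the case
$k=1$ is the point mutation model of~\cite{Hubbell}. In Orr's
model~\cite{Orr}, a new mutation is incompatible, independently and with a fixed
probability, with each existing allele that the mutant does not carry. This
model has order at least $2$.
\end{enumerate}

The \emph{species} are the connected components of the interbreeding graph. Each
population has one ancestor at every earlier time, and by (I) the ancestors of
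two adjacent populations are equal or adjacent. Each species therefore descends
from a single species at every earlier time. This relation defines the
\emph{species tree}, which is shaped by three kinds of events:
\begin{itemize}
\item an \emph{extinction}, when an isolated population is replaced;
\item a \emph{split by divergence}, when a divergence jump disconnects a
species;
\item a \emph{split by loss of an intermediate}, when a cut vertex is replaced.
\end{itemize}
A split into $d$ daughter species counts as $d-1$ \emph{speciations}.

\subsection{Notation}

The \emph{rate} of a quantity attached to the jumps of a stationary process is
the expectation of its sum over a unit time interval. We write $\sigma_n$ for
the extinction rate of the $n$-system, with $\sigma_1=0$, and $\delta_n$ for the
rate of speciations by divergence. We write $D_n$ for the degree of a fixed
population, $\cc(G)$ for the number of components of a graph $G$, and $R$ for a
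bound on the jump rate of the divergence chain on $\mathcal X_2$. By (N), a
given edge is always removed at rate at most $R$.

The \emph{size} of a species is its number of populations, and its
\emph{abundance} is its size divided by $n$. For a graph on $\N$, abundances are
asymptotic frequencies. The expected number of species of size $j$ is
$\varphi_n(j)$.

We say that the species trees of graph processes $G_n$ \emph{converge with their
abundances} to that of $G_\infty$ if the following holds for every $T>0$. For
all large $n$, there are a continuous increasing map $\lambda_n\colon[0,T]\to\R$
and bijections between the species of $G_\infty(t)$ and those of
$G_n(\lambda_n(t))$, $t\in[0,T]$, which respect ancestry. Moreover,
$\lambda_n(t)-t$ and the differences between the abundances of matched species
tend to $0$ uniformly. In particular, the trees eventually have exactly the same
shape.

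Finally, $o_p(1)$ denotes a sequence that tends to $0$ in probability.

\subsection{Statement of results}

In Section~\ref{secRates} we show that the rate and the cause of speciation can
both be read from the degree distribution.

\begin{restatable*}[speciation rates]{theorem}{TheoremRates} \label{thmRates}
In every neutral model, the speciation rate and the extinction rate are both
equal to $\sigma_n=\binom n2\Prob(D_n=0)$, and $\sigma_n$ is nondecreasing in
$n$. Writing $\iota_n=n(\sigma_n-\sigma_{n-1})$, we have
\[
  \frac{\iota_n}{2}\;\le\;\delta_n\;\le\;\iota_n+\frac{4R\,\sigma_n}{n-1}.
\]
If $\sigma_n$ is not identically zero, then $\delta_n/\sigma_n\to0$ if and only
if $\Prob(D_n=1)/\Prob(D_n=0)\to2$.
\end{restatable*}

We set $\sigma=\lim_n\sigma_n\in[0,\infty]$. Table~\ref{tabRates} lists the
consequences for our examples, which are Corollaries~\ref{corSD}
and~\ref{corMutation}.

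\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Model & Speciation rate $\sigma_n$ & Fraction $\delta_n/\sigma_n$\\
\midrule
Point mutation & $\sim\mu n$ & $1$\\
Order at least $2$ & $O(\log n)$ & $\to0$\\
Order at least $3$ & $\le 8\mu^2$ & $\to0$\\ \addlinespace
Split-and-drift & $\dfrac{r(2r+1)\,n(n-1)}{(n+2r)(n+2r-1)}$ &
  $\Theta(\min(1,r/n))$\\
\bottomrule
\end{tabular}
\caption{Speciation rates, and fraction of the speciations that are caused
directly by divergence. The last line holds for all $n\geq3$ and $r>0$.}
\label{tabRates}
\end{table}

Our main result is proved in Section~\ref{secTree}. It applies in particular to
the split-and-drift process with fixed $r$, and to all mutation models of order
at least $3$.

\begin{restatable*}[the limiting species tree]{theorem}{TheoremTree}
\label{thmTree}
Consider a neutral model with $\sigma<\infty$. The $n$-systems can be built on
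one probability space, together with a stationary process of graphs
$G_\infty(t)$ on $\N$, so that almost surely:
\begin{enumerate}[(i)]
\item The species tree of the $n$-system converges with its abundances to that
of $G_\infty$.
\item The graphs $G_\infty(t)$ have finitely many species. Speciations and
extinctions both occur at rate $\sigma$.
\item Each speciation of $G_\infty$ takes place at the instant when the
descendants of one population die out. Shortly before that instant, removing
these descendants would already disconnect the species. Moreover, for each $T$
and all large $n$, the $n$-system has no split by divergence during $[0,T]$.
\item In $G_\infty$, abundances are positive, sum to one, and are continuous
between speciations. At a split, the daughters share the abundance of their
mother. A species goes extinct when its abundance reaches $0$. From any fixed
time on, the total abundances of the descendants of the current species follow a
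Wright--Fisher diffusion.
\end{enumerate}
\end{restatable*}

Thus speciation by fission, which neutral theory has to postulate, emerges from
changes that affect one population at a time. Section~\ref{secSAD} draws the
consequences for the species abundance distribution.

\begin{restatable*}[species abundances]{theorem}{TheoremSAD} \label{thmSAD}
\leavevmode
\begin{enumerate}[(i)]
\item In every neutral model, $(n-j)\varphi_n(j)$ is nonincreasing in
$j\in\{1,\dots,n-1\}$, and is equal to $2\sigma_n$ for $j=1$.
\item If $\sigma<\infty$, then $n\varphi_n(\lfloor nx\rfloor)\to\varphi(x)$ for
every $x\in(0,1)$, where $\varphi$ is the density of the mean number of species
of $G_\infty(0)$ with a given abundance. The function $(1-x)\varphi(x)$ is
nonincreasing, and $\varphi(0+)=2\sigma$.
\end{enumerate}
\end{restatable*}

When $\sigma<\infty$, the speciation rate can therefore be read from the rare
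species. There is no excess of those, in contrast with the density of order
$1/x$ produced by point mutation.

Section~\ref{secIntermediate} is devoted to the intermediate regime
of~\cite{BDL}, where the number of species diverges. Let $\bT$ be the set of
finite rooted trees with positive branch lengths. For a species $C$ present at
time $0$, let $\cT(C)$ be its \emph{clade}, that is, the tree of all its
descendant species, with time multiplied by $r$. Exactly one species has an
infinite clade, and we omit it from the sums below.

\begin{restatable*}[the intermediate regime]{theorem}{TheoremIntermediate}
\label{thmIntermediate}
There is a finite nonzero measure $\Lambda$ on $\bT$ with the following
property. In the split-and-drift process with $r=r_n\to\infty$ and $r_n=o(n)$,
for every bounded uniformly continuous $F\colon\bT\to\R$,
\[
  \frac1{r_n}\sum_{C}F(\cT(C))\longrightarrow\int F\,d\Lambda
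  \qquad\text{in probability.}
\]
In particular, the clade of a uniformly chosen species converges in distribution
to a finite random tree whose law does not depend on the sequence $(r_n)$.
\end{restatable*}

We obtain $\Lambda$ as a limit in total variation of the clade measures of
explicit multitype branching processes. We also show that, for every $d$, a
positive fraction of the speciations belong to splits into at least $d$
daughters (Proposition~\ref{propPolytomy}). Such splits are absent from
birth--death trees.

These results have limits. We have no closed formula for $\Lambda$, and
Theorem~\ref{thmIntermediate} does not keep track of abundances. When
$\sigma=\infty$, we only describe the rates and $\varphi_n$, not the tree.

\section{Lookdown construction} \label{secLookdown}

In this section we build all the $n$-systems at once, using the construction of
Donnelly and Kurtz~\cite{DK}. The two proofs that we defer to the Appendix adapt
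standard arguments.

\subsection{The lookdown process}

Each \emph{level} $1,2,\dots$ is occupied by one \emph{particle}, which
represents a population. For each pair $i<j$, \emph{events $(i,j)$} occur at the
atoms of an independent Poisson process of rate $1$ on $\R$. At such an event,
the particles at levels $j,j+1,\dots$ move up by one level, and a copy of the
particle at level $i$ is inserted at level $j$. Between the events with
$j\le n$, the configuration of the first $n$ levels follows the divergence
chain.

For each $n$ this defines a Markov chain, which has a unique stationary law for
the same reason as the $n$-system. By (N) these chains are consistent in $n$, so
that Kolmogorov's theorem provides a stationary process on all levels. Let
$G_n(t)$ be the interbreeding graph of the first $n$ levels, and let
$G_\infty(t)=\bigcup_nG_n(t)$.

Note that the relative order of two particles never changes, that a particle is
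born above its parent, and that the particle at level $n$ leaves it at rate
$\binom n2$.

\begin{proposition} \label{propCoupling}
The first $n$ levels have the same stationary law as the $n$-system. The two
processes can be coupled so that at all times they differ by a permutation of
the labels. This permutation respects ancestry and divergence jumps, and a
population is replaced exactly when the corresponding particle leaves level $n$.
\end{proposition}

From now on we identify the $n$-system with the first $n$ levels.

\subsection{Families}

A particle \emph{dies} when its level reaches infinity. Let $\zeta_{s,\ell}$ be
the death time of the particle that occupies level $\ell$ at time $s$. Its
\emph{family} consists of itself and of its descendants born after $s$. Let
$Z^n_{s,\ell}(t)$ be the fraction of the first $n$ levels occupied by this
family at time $t$.

\begin{lemma} \label{lemFamilies}
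Almost surely, for every rational $s$, we have
$\infty=\zeta_{s,1}>\zeta_{s,2}>\cdots$ and $\zeta_{s,\ell}\to s$. Moreover,
$Z^n_{s,\ell}$ converges uniformly on compact subsets of $(s,\infty)$ to a
continuous function $Z_{s,\ell}$, which is positive before $\zeta_{s,\ell}$ and
zero afterwards.
\end{lemma}

The genealogy of the $n$-system is Kingman's coalescent. We will use the
following bound on the number $N_t$ of its ancestors $t$ units of time ago.

\begin{lemma} \label{lemKingman}
For all $n$ and all $t>0$, $\E[N_t(N_t-1)]\le 8/t^2$.
\end{lemma}

\begin{proof}
Call the left-hand side $y(t)$. Then $y'=-\E[N_t(N_t-1)^2]\le-y^{3/2}/\sqrt2$ by
Jensen's inequality, so that $(y^{-1/2})'\ge1/\sqrt8$.
\end{proof}

\section{Speciation rates} \label{secRates}

\TheoremRates

\subsection{The index of a particle}

The \emph{index} of the particle at level $n$ is the number $a_n$ of components
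of $G_{n-1}$ in which it has a neighbor. Thus
\begin{equation} \label{eqIndex}
  \cc(G_n)=\cc(G_{n-1})+1-a_n .
\end{equation}

\begin{lemma} \label{lemIndex}
A particle is born with index $1$, and lookdown events do not change its index.
Once its index is $0$, it remains $0$. When a particle of index $a$ leaves level
$n$, the $n$-system undergoes an extinction if $a=0$, a split into $a$ daughters
if $a\ge2$, and neither if $a=1$.
\end{lemma}

\begin{proof}
The lower neighbors of a newborn particle are its parent and neighbors of its
parent, so they lie in one component. A lookdown event either leaves the graph
below a particle $p$ unchanged, or adds to it a copy of one of its vertices. The
copy joins the component of its parent, and is adjacent to $p$ if and only if
its parent is. The remaining claims follow from (I) and from the definitions.
\end{proof}

\subsection{Proof of Theorem~\ref{thmRates}}

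By Lemma~\ref{lemIndex}, extinctions occur at rate
$\binom n2\Prob(a_n=0)=\binom n2\Prob(D_n=0)$. Since the number of species is
stationary, speciations occur at the same rate. Counting those that are not due
to divergence, we get
\begin{equation} \label{eqFlux}
  \binom n2\,\E\big[(a_n-1)^+\big]=\sigma_n-\delta_n\le\sigma_n .
\end{equation}

Let $\iota'_n$ be the rate at which divergence jumps turn populations of the
$n$-system into isolated vertices. By exchangeability, this happens to level $n$
at rate $\iota_n'/n$. An event $(i,j)$ replaces $a_n$ by $a_{n-1}$ if $j<n$, and
by $1$ if $j=n$. The stationarity of $\Prob(a_n=0)$ therefore reads
\[
  \frac{\iota'_n}{n}+\binom{n-1}2\Prob(a_{n-1}=0)-\binom n2\Prob(a_n=0)=0 .
\]
Hence $\iota_n=\iota'_n\ge0$, and $\sigma_n$ is nondecreasing. A split that
isolates $i\ge1$ populations has at least $\max(i,2)$ daughters, so it counts as
at least $i/2$ speciations. This gives $\delta_n\ge\iota_n/2$.

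For the upper bound, let $\gamma_n$ be the rate of $(a_n(t-)-a_n(t))^+$, summed
over divergence jumps. If $a_n=1$, the index can only decrease when level $n$
becomes isolated. If $a_n\ge2$, pick one edge from level $n$ to each of the
$a_n$ components. These components cannot merge, so the decrease of the index is
at most the number of picked edges that the jump removes. The picked edges are
removed at total rate at most $Ra_n\le2R(a_n-1)$. By~\eqref{eqFlux},
\begin{equation} \label{eqGamma}
  \gamma_n\le\frac{\iota_n}{n}+\frac{4R\,\sigma_n}{n(n-1)} .
\end{equation}
Now consider a divergence jump that removes edges of $G_n$. By (L), these edges
have a common endpoint $v$, and $G_n-v$ is unchanged. The increase of $\cc(G_n)$
is then equal to the decrease of the number of components of $G_n-v$ adjacent to
$v$. Summing over $v$ and using exchangeability,
\begin{equation} \label{eqDelta}
  \delta_n\le n\gamma_n ,
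\end{equation}
and the upper bound follows.

Finally, $G_{n-1}$ is an induced subgraph of the exchangeable graph $G_n$, so
that $\Prob(D_{n-1}=0)=\Prob(D_n=0)+\Prob(D_n=1)/(n-1)$. Therefore
\[
  \frac{\iota_n}{\sigma_n}=2-\frac{n-2}{n-1}\,\frac{\Prob(D_n=1)}{\Prob(D_n=0)},
\]
which proves the last assertion. \qed

\subsection{Defects}

For a divergence jump, let $d_n\ge0$ be the increase of $\cc(G_n)$ that it
causes. We call the jump an \emph{$m$-defect} if $d_n>0$ for some $n\ge m$. Let
$\varepsilon_m$ be the rate of $\sup_{n\ge m}d_n$. It bounds both $\delta_m$ and
the rate of $m$-defects.

\begin{lemma} \label{lemDefects}
We have $\varepsilon_m\le m\gamma_m+\sum_{n>m}\gamma_n$. If $\sigma<\infty$,
then $\varepsilon_m\to0$.
\end{lemma}

\begin{proof}
By~\eqref{eqIndex}, $d_n-d_{n-1}=a_n(t-)-a_n(t)$. Hence
\[
  \sup_{n\ge m}d_n\le d_m+\sum_{n>m}\big(a_n(t-)-a_n(t)\big)^+ ,
\]
and the inequality follows from~\eqref{eqDelta}. By~\eqref{eqGamma},
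$\sum_{n\ge2}\gamma_n\le(1+4R)\sigma$. When this is finite, the tails of the
series vanish and $\liminf m\gamma_m=0$. We conclude by noting that
$\varepsilon_m$ is nonincreasing.
\end{proof}

\subsection{Examples}

\begin{corollary} \label{corSD}
In the split-and-drift process, $\sigma=r(2r+1)$ and, for $n\ge3$,
\[
  \sigma_n=\frac{\sigma\,n(n-1)}{(n+2r)(n+2r-1)},\qquad
  \frac{2r}{n+2r-2}\le\frac{\delta_n}{\sigma_n}\le\frac{8r}{n-2},\qquad
  \varepsilon_n\le\frac{16\,r\sigma}{n-2}.
\]
\end{corollary}

\begin{corollary} \label{corMutation}
Consider a mutation model with $\sigma>0$. If it has order at least $2$, then
$\sigma_n=O(\log n)$ and $\delta_n/\sigma_n\to0$. If it has order at least $3$,
then $\sigma\le8\mu^2$. In the point mutation model,
$\delta_n=\sigma_n\sim\mu n$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{corSD}]
By~\cite[Theorem~4.1]{BDL},
\begin{equation} \label{eqIsolated}
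  \Prob(D_n=0)=\frac{2r(2r+1)}{(n+2r)(n+2r-1)} .
\end{equation}
This gives $\sigma_n$, and then $\iota_n/\sigma_n=4r/(n+2r-2)$. The bounds on
$\delta_n$ are those of Theorem~\ref{thmRates} with $R=r$. Finally,
\eqref{eqGamma} yields $\gamma_n\le8r\sigma/(n(n-2))$, which we insert in
Lemma~\ref{lemDefects}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMutation}]
By Ewens' sampling formula~\cite[Chapter~1]{Durrett}, the probability that
$h_{1j}>0$ for all $j\ne1$ is $2\mu/(2\mu+n-1)$. In the point mutation model
this is $\Prob(D_n=0)$, and there are no cut vertices, so the last claim
follows.

Suppose that the order is at least $2$. A mutation can isolate population $1$
only if $h_{1j}>0$ for all $j\ne1$ beforehand, and only if it hits either
population $1$ or its unique neighbor. Hence $\iota_n\le4\mu^2n/(2\mu+n-1)$ is
bounded, and $\sigma_n=\sum_{j=2}^n\iota_j/j=O(\log n)$. That
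$\delta_n/\sigma_n\to0$ follows from Theorem~\ref{thmRates} if $\sigma=\infty$,
and from Lemma~\ref{lemDefects} otherwise.

Suppose now that the order is at least $3$. Let $U$ be the time at which the
lineage of population $1$ first coalesces, and let $j$ be a population that it
coalesces with. The $k$-to-$(k-1)$ coalescence avoids this lineage with
probability $(k-2)/k$, so $\Prob(U>t)=\E[N_t(N_t-1)]/(n(n-1))$. Given the
genealogy, $h_{1j}$ is Poisson with mean $2\mu U$. Let $\tau$ be an independent
sum of three independent exponential variables of rate $2\mu$. Then
$\Prob(D_n=0)\le\Prob(h_{1j}\ge3)=\Prob(U>\tau)$, and Lemma~\ref{lemKingman}
gives $\sigma_n\le4\,\E[\tau^{-2}]=8\mu^2$.
\end{proof}

\section{The limiting species tree} \label{secTree}

\TheoremTree

\subsection{Ideas of the proof of Theorem~\ref{thmTree}}

We follow each particle as it climbs through the levels, as is done with
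fixation lines in~\cite{PW,Henard}. The graph below the particle grows by
duplications and edge removals, as in the forward construction
of~\cite[Section~2.3]{BDL}. The index of the particle tells what its exit from
level $n$ does to the $n$-system, and only divergence can change this index.

The key point is contained in~\eqref{eqFlux} and~\eqref{eqGamma}. Particles of
index at least $2$ are rare at high levels, because their flux is bounded by the
speciation rate. As a result, the decreases of the indices are summable over all
levels, and a bounded time interval contains no $m$-defect if $m$ is large.
Above level $m$, the particles then carry their indices unchanged. Every
$n$-system with $n\ge m$ replays the history of the $m$-system, with a delay
equal to the time it takes to climb from $m$ to $n$.

\subsection{Formal proof of Theorem~\ref{thmTree}}

\subsubsection{Comparing two systems} \label{secCompare}

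Fix $m\ge2$. Let $(t^m_k)_{k\in\mathbb Z}$ be the successive times at which a
particle leaves level $m$, and let $q_k$ be the particle that leaves at time
$t^m_k$. Thus, at time $t_k^m$, the particle $q_k$ is at level $m+1$ and
$q_{k+1}$ is at level $m$. For $n\ge m$, let $t^n_k$ be the time at which $q_k$
leaves level $n$, and let $t^\infty_k$ be its death time. The \emph{$k$-th
period} of the $n$-system is $I^n_k=[t^n_k,t^n_{k+1})$.

Let $t\in I^n_k$. All the particles of $G_n(t)$ are below $q_k$, so their
ancestors at time $t^m_k$ belong to $G_m(t_k^m)$. Conversely, the particles of
$G_m(t^m_k)$ are still in $G_n(t)$, because $q_{k+1}$ is. Therefore
\begin{equation} \label{eqSurjection}
  \text{ancestry maps the species of $G_n(t)$ onto the species of
  $G_m(t^m_k)$.}
\end{equation}
We state the next lemma for a single clade, as this will be needed in
Section~\ref{secIntermediate}.

\begin{lemma} \label{lemReplay}
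Let $m\le n<\infty$, $t\in I^n_k$ and $u\le t^m_k$, and let $C$ be a species of
$G_n(u)$. Suppose that no divergence jump in $[u,t]$ splits a component of some
$G_j$, $m\le j\le n$, that is made of descendants of $C$. Then the
map~\eqref{eqSurjection} is a bijection between the species that descend from
$C$.
\end{lemma}

\begin{proof}
After time $u$, the descendants of $C$ form a union of components of each $G_j$,
$j\le n$. In this proof we restrict all graphs to these descendants. This does
not change their indices.

For $s\in[t^m_k,t]$, let $H(s)$ be the graph of the particles that are below
$q_k$ and in the first $n$ levels. It goes from $G_m(t^m_k)$ to $G_n(t)$, and at
each time it is one of the graphs $G_j(s)$ with $m\le j\le n$. Since the map is
onto, it suffices to show that $\cc(H(s))$ is constant.

By assumption, divergence jumps do not change $\cc(H(s))$. Neither does the
insertion of a copy. It remains to consider the removal of a particle $p$ that
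leaves level $n$ during $(t^n_k,t]$. Such a particle lies strictly between
$q_{k+1}$ and $q_k$. It was therefore born after $t^m_k$, and its level has
always been larger than $m$. It had index $1$ at birth. By Lemma~\ref{lemIndex},
by~\eqref{eqIndex} and by the assumption, its index has not changed. Its removal
thus leaves the number of components unchanged.
\end{proof}

These bijections respect ancestry, since they are themselves given by ancestry.
Hence, as long as the assumption of the lemma holds, the descendants of $C$
undergo no speciation or extinction inside a period. They form the same tree in
the two systems, and an event that occurs at time $t^m_k$ in the $m$-system
occurs at time $t^n_k$ in the $n$-system.

\subsubsection{Convergence}

Fix $T>0$. By Lemmas~\ref{lemFamilies} and~\ref{lemDefects}, there is almost
surely an integer $m\geq2$ such that $\zeta_{-1,m}<0$ and such that there is no
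$m$-defect during $[-1,T]$. We use the notation above with this value of $m$. If
$t^\infty_{k+1}>0$, then $t^m_k\ge-1$. Indeed, otherwise $q_{k+1}$ would be at a
level at least $m$ at time $-1$, and would die before time $0$. So only finitely
many periods $I_k^\infty$ meet $[0,T]$, and Lemma~\ref{lemReplay} applies, up to
time $T$, to all species in the corresponding periods $I^n_k$.

Choose a rational $s_k>t^m_k$ that precedes the next lookdown event among the
first $m+1$ levels. Then $t^\infty_k=\zeta_{s_k,m+1}$ and
$t^\infty_{k+1}=\zeta_{s_k,m}$, so that $t^\infty_k<t^\infty_{k+1}$. If
$t\in I^\infty_k$, then $t\in I^n_k$ for all large $n$. Moreover, two particles
are connected in $G_\infty(t)$ if and only if they are connected in $G_n(t)$ for
all large $n$. The conclusion of Lemma~\ref{lemReplay} therefore extends to
$n=\infty$, and we obtain the following description.

\begin{quote}
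For $m<n\le\infty$ and $t\in I^n_k$ with $t\le T$, the species of $G_n(t)$ are
the sets of descendants of the species of $G_m(t^m_k)$. The species that
corresponds to $C\subset[m]$ has abundance $\sum_{\ell\in C}Z^n_{s_k,\ell}(t)$.
\end{quote}

Here $Z^\infty=Z$. Let $\lambda_n$ map each $I^\infty_k$ linearly onto $I^n_k$.
Then $\lambda_n(t)\le t$, and $\lambda_n$ converges uniformly to the identity on
$[0,T]$ because $t^n_k\uparrow t^\infty_k$. Since $t^n_k\ge t^{m+1}_k>s_k$,
Lemma~\ref{lemFamilies} gives the uniform convergence of the abundances. This
proves (i).

\subsubsection{Properties of the limit}

During $I^\infty_k$, the population consists of the $m$ families founded at time
$s_k$. By Lemma~\ref{lemFamilies}, their frequencies are continuous and
positive. At time $t^\infty_{k+1}$, the frequency of the family of $q_{k+1}$
reaches $0$, while the other frequencies stay positive. If $q_{k+1}$ left level
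$m$ with index $0$, this family is a whole species, which goes extinct. If it
left with index $a\ge2$, its species splits into $a$ daughters, which have
positive abundances and share out its descendants. Finally, the partition into
species at a fixed time is exchangeable and independent of the later lookdown
events. Labeling its blocks in a uniform random order and applying
Theorem~\ref{thmDK} of the Appendix gives the Wright--Fisher diffusion. This
proves (iv).

Consider a split at time $t^\infty_k$ and write $s=s_k$. For
$\zeta_{s,m+2}<t<\zeta_{s,m+1}=t^\infty_k$, all particles descend from the first
$m+1$ levels at time $s$. The daughters descend from distinct components of
$G_m(s)$, and by (I) the descendants of these components are never adjacent.
Hence, at time $t$, they are connected only through the family of $q_k$, which
occupied level $m+1$ at time $s$. This family dies out at time $t^\infty_k$. The
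last claim of (iii) holds because there is no $m$-defect.

It remains to prove (ii). By what precedes, the extinctions of $G_\infty$ are
exactly the deaths of the particles whose index eventually vanishes. This set of
particles is the increasing union, over $n$, of the sets of particles that leave
level $n$ with index $0$. Delaying the points of a stationary point process in a
stationary way does not change its rate. The deaths in the $n$-th set thus occur
at rate $\sigma_n$, and the extinction rate of $G_\infty$ is $\sigma$. Next, the
lowest particle of each species has index $0$, so that
\[
  \E[\cc(G_\infty(0))]\le1+\sum_{n\ge2}\frac{2\sigma_n}{n(n-1)}\le1+2\sigma .
\]
By stationarity, the speciation rate is equal to the extinction rate. \qed

\section{The species abundance distribution} \label{secSAD}

\TheoremSAD

For $x>0$ and for a split into daughters of abundances $y=(y_1,\dots,y_d)$,
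define
\[
  \Psi_x(y)=\Big(\sum_{i=1}^d\min(y_i/x,1)-1\Big)^+ .
\]
This is a continuous and nonincreasing function of $x$. It is at most $d-1$, and
it is equal to $d-1$ when $x\le\min_iy_i$. Let $\nu_n$ be the measure that gives
the rate of splits of the $n$-system with given daughter abundances, and let
$\nu$ be its analog for $G_\infty$.

\begin{proof}[Proof of Theorem~\ref{thmSAD}]
Fix $1\le j<n$ and let $\Phi=\sum_C\min(|C|,j)$, where $C$ ranges over the
species. We decompose each replacement into two steps. First, the replaced
population leaves its block of the species partition and joins the block of the
parent. Then the blocks are cut into connected components. A divergence jump
only involves the second step.

Through the first step, a block of size $k$ gains one element at rate
$k(n-k)/2$, and loses one at the same rate. The second difference of
$k\mapsto\min(k,j)$ is $-1$ at $k=j$ and $0$ elsewhere. So the first step
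contributes $-j(n-j)\varphi_n(j)/2$ to the mean drift of $\Phi$. Cutting a block
into pieces of sizes $ny_1,\dots,ny_d$ increases $\Phi$ by $j\Psi_{j/n}(y)$. By
stationarity,
\begin{equation} \label{eqSAD}
  (n-j)\,\varphi_n(j)=2\int\Psi_{j/n}\,d\nu_n ,
\end{equation}
which proves (i).

Suppose that $\sigma<\infty$, and let $j=\lfloor nx\rfloor$. By stationarity, a
fixed time is almost surely not an event time of $G_\infty$. By
Theorem~\ref{thmTree}, the sum of $\Psi_{j/n}$ over the splits of the $n$-system
in $[0,1]$ then converges almost surely to the sum of $\Psi_x$ over the splits
of $G_\infty$. It is bounded by the number of speciations in $[0,1]$. This
number converges almost surely, and its mean $\sigma_n$ converges to the mean of
its limit, so it is uniformly integrable. Hence~\eqref{eqSAD} gives
\[
  n\varphi_n(\lfloor nx\rfloor)\longrightarrow
  \varphi(x):=\frac2{1-x}\int\Psi_x\,d\nu .
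\]
The function $(1-x)\varphi(x)$ is nonincreasing. Since all daughters have
positive abundances, monotone convergence gives $\varphi(0+)=2\sigma$.

To identify $\varphi$, let $g$ be continuous with compact support in $(0,1)$.
The sum of $g$ over the abundances at time $0$ is bounded uniformly in $n$, and
it converges almost surely to the same sum for $G_\infty$. Its expectation is
$\sum_jg(j/n)\varphi_n(j)$, which converges to $\int g\varphi$ by (i) and
dominated convergence.
\end{proof}

\section{The intermediate regime} \label{secIntermediate}

From now on we consider the split-and-drift process.

\TheoremIntermediate

We equip $\bT$ with the following metric. Two trees of different shapes are at
distance $1$. For two trees of the same shape, we take the largest difference
between corresponding branch lengths, minimized over isomorphisms and capped at
$1$. Throughout, $F$ is uniformly continuous with $|F|\le1$. Such functions
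suffice to compute the total variation norm. We write
\[
  M_nF=\frac1r\sum_CF(\cT(C)),
\]
where $C$ ranges over the species of $G_n(0)$. In Sections~\ref{secBranching}
and~\ref{secTruncation}, time is multiplied by $r$.

We first treat systems of size about $Kr$, and then let $K\to\infty$.

\subsection{The branching approximation} \label{secBranching}

For $K>0$, let $B^K$ be the graph process started from a single vertex in which
each vertex is duplicated at rate $K/2$, each vertex is deleted at rate $K/2$,
and each edge is removed at rate $1$. As before, a copy is adjacent to its
parent and to the neighbors of its parent. The components of $B^K$ form a
multitype branching process, whose types are the finite connected graphs. The
number of vertices is a critical birth--death process, so $B^K$ dies out after
finitely many jumps. Define a measure on $\bT$ by
\[
  \Lambda_{K,s}F=K\,\E\Big[\sum_{C\text{ component of }B^K(s)}F(\cT(C))\Big].
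\]

\begin{lemma} \label{lemBranching}
As $s\to\infty$, $\Lambda_{K,s}$ converges in total variation to a finite
measure $\Lambda_K$. If $r\to\infty$ and $m/r\to K$, then $M_mF\to\Lambda_KF$ in
probability.
\end{lemma}

\begin{proof}
We use the original labeling of the $m$-system. Group the populations into $m$
families according to their ancestor at time $-s$, and call an edge \emph{old}
if it joins two families. Let $\widetilde M_sF$ be defined like $M_mF$, after
erasing the old edges. Then $\widetilde M_sF=\frac1r\sum_{i=1}^mY_i$, where
$Y_i$ is the contribution of the $i$-th family, and the $Y_i$ are exchangeable.

In a family of size $j$, each member is copied onto a population outside the
family at rate $(m-j)/(2r)\to K/2$. It is replaced from outside at the same
rate. Replacements within one family, or between two given families, have
vanishing rates as long as the sizes stay bounded. The entire histories of two
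given families therefore converge in distribution to two independent copies of
$B^K$. Moreover, $|Y_i|$ is at most the size of the family at time $0$. This
size has mean $1$, and so does its limit, so it is uniformly integrable.
Truncating the $Y_i$ and computing the variance of their sum, we get
$\widetilde M_sF\to\Lambda_{K,s}F$ in probability.

Let $O_s$ be the number of old edges at time $0$. Two populations are adjacent
when no removal has occurred on their pair of lineages since
coalescence~\cite[Proposition~2.3]{BDL}. Hence
\[
  \E[O_s]=\binom m2\int_{s/r}^\infty e^{-(1+r)t}\,dt\le\frac{m^2e^{-s}}{2r}.
\]
A species with no old edge has the same clade whether or not we erase the old
edges. At most $O_s$ species contain an old edge, and erasing these edges cuts
them into at most $2O_s$ pieces. Therefore
\[
  \limsup\E\big|M_mF-\widetilde M_sF\big|\le\tfrac32K^2e^{-s}.
\]
It follows that
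$|\Lambda_{K,s}F-\Lambda_{K,s'}F|\le\frac32K^2(e^{-s}+e^{-s'})$, uniformly in
$F$. Both claims follow.
\end{proof}

\subsection{Removing the truncation} \label{secTruncation}

Theorem~\ref{thmTree} cannot be applied directly, since the number of
$m$-defects now diverges. However, only a small fraction of the clades meet one.

\begin{lemma} \label{lemTruncation}
There is an absolute constant $c$ with the following property. Let $K\ge4$,
$r\to\infty$ and $n/r\to K'\in(K,\infty]$. Then
\[
  |M_nF-\Lambda_KF|\le\beta_n+o_p(1),
  \qquad\text{where }\limsup\E[\beta_n]\le c/\sqrt K .
\]
\end{lemma}

\begin{proof}
We use the lookdown process and the notation of Section~\ref{secCompare}, with
$m=\lfloor Kr\rfloor$. Set $u=-4/K$, $T=\sqrt K$ and $\Delta=2/K-2/K'$.

\emph{The delay is deterministic.} Let $\vartheta(s)$ be the time at which the
particle that occupies level $m+1$ at time $s$ leaves level $n$. The function
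$\vartheta$ is nondecreasing, and $\vartheta(t^m_k)=t^n_k$. For fixed $s$,
$\vartheta(s)-s$ is a sum of independent exponential variables with rates
$\binom\ell2/r$, $m<\ell\le n$. Its mean is $2r/m-2r/n\to\Delta$, and its
variance is $O(r^2/m^3)\to0$. By monotonicity, $\vartheta(s)-s\to\Delta$ in
probability, uniformly on compact sets.

Let $k_0$ be such that $0\in I^n_{k_0}$. The times $t^m_k$ form a Poisson
process whose rate diverges, so $t^m_{k_0}\to-\Delta$ in probability. In
particular, $t^m_{k_0}>u$ with probability tending to $1$.

\emph{Bad species are rare.} Call a species $C$ of $G_n(u)$ \emph{bad} if it
violates the assumption of Lemma~\ref{lemReplay} during $[u,T]$, or if it has
descendants in $G_n(T)$. A jump removes a single edge, so each $m$-defect makes
at most one species bad. By Corollary~\ref{corSD} and Lemma~\ref{lemKingman},
the expected number of bad species is at most
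\[
  \frac{\varepsilon_m(T-u)}{r}+1+\frac{\sqrt8\,r}{T}=O\big(r/\sqrt K\big).
\]
Let $b$ be the number of species of $G_n(0)$ that descend from a bad species. It
is at most the number of bad species plus the number of speciations during
$[u,0]$. The latter has mean $\sigma_n|u|/r=O(r/K)$. Thus $\E[b]=O(r/\sqrt K)$,
with an absolute constant for large $r$. By~\eqref{eqSurjection}, at most $b$
species of $G_m(t^m_{k_0})$ descend from a bad species.

\emph{The other clades match.} By Lemma~\ref{lemReplay} and the remark that
follows it, the remaining species of $G_n(0)$ and of $G_m(t^m_{k_0})$ are in
bijection. Matched species have clades of the same shape, and the event times
$t^m_k$ of one correspond to the event times $t^n_k\le T$ of the other. By the
first step, their branch lengths differ by $o_p(1)$, uniformly. There are at
most $m\le Kr$ matched pairs, and $F$ is uniformly continuous. The two sums of
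$F/r$ therefore differ by at most $2b/r+o_p(1)$.

Finally, we replace the random time $t^m_{k_0}$ by $-\Delta$. For $\eta>0$, the
expected number of speciations and extinctions of the $m$-system in
$[-\Delta-\eta,-\Delta+\eta]$ is $4\eta\sigma_m/r=O(\eta r)$. So only $o_p(r)$
clades are affected by this change, and in the other ones the length of the root
branch changes by $o_p(1)$. By stationarity and Lemma~\ref{lemBranching}, the
sum of $F/r$ over the species of $G_m(-\Delta)$ converges in probability to
$\Lambda_KF$. The lemma follows, with $\beta_n=2b/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIntermediate}]
First take $K'<\infty$ in Lemma~\ref{lemTruncation}. Since
$M_nF\to\Lambda_{K'}F$ in probability, we get
$|\Lambda_{K'}F-\Lambda_KF|\le c/\sqrt K$, uniformly in $F$. Hence the limit
\[
  \Lambda=\lim_{K\to\infty}\lim_{s\to\infty}\Lambda_{K,s}
\]
exists in total variation, and is a finite measure on $\bT$. Now take
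$K'=\infty$ and let $K\to\infty$. By Markov's inequality, $M_nF\to\Lambda F$ in
probability. The number of species is at least $r/2+o_p(r)$
by~\cite[Theorem~5.1]{BDL}, so $\Lambda(\bT)\ge1/2$. The clade of a uniformly
chosen species thus converges in distribution to $\Lambda/\Lambda(\bT)$.
\end{proof}

\subsection{Splits into many daughters}

The removal of an edge creates at most two daughters, whereas the loss of an
intermediate can create any number of them. Such splits do not become negligible
when $n$ and $r$ grow. We return to the original time scale.

\begin{proposition} \label{propPolytomy}
For every $d\ge2$ there is $c_d>0$ such that, for all $r\ge1$ and $n\ge2dr$,
splits into at least $d$ daughters occur at rate at least $c_d\,\sigma_n$.
\end{proposition}

\begin{proof}
All the constants below depend only on $d$. Let $m=\lceil2dr\rceil$.
By~\eqref{eqIsolated}, population $1$ of the $m$-system is isolated with
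probability bounded below. Starting from such a state, consider the following
scenario, over a time $1/r$. Population $1$ is copied $d$ times onto new
populations; the edges between the copies are removed; and no other event
involves these $d+1$ populations. Each prescribed step has rate at least $r$,
and the total rate of the events that involve these populations is $O(r)$. The
scenario thus has probability bounded below. It makes population $1$ the center
of a component that is a star with $d$ leaves.

By exchangeability, $\Prob(a_m\ge d)$ is bounded below. So particles leave level
$m$ with index at least $d$ at a rate at least $c\,r^2$, for some $c>0$. For
such a particle, pick $d$ edges to distinct components below it. Its remaining
lifetime $\tau$ has mean $2/m$, so these edges last until its death with
probability
\[
  \E[e^{-dr\tau}]\ge e^{-2dr/m}\ge e^{-1}.
\]
In that case the particle leaves level $n$ with index at least $d$, because
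components never merge. We conclude with Lemma~\ref{lemIndex} and the bound
$\sigma_n\le3r^2$.
\end{proof}

\appendix

\section{Proofs of Proposition~\ref{propCoupling} and
Lemma~\ref{lemFamilies}}

\subsection{Proof of Proposition~\ref{propCoupling}}

The argument is that of~\cite{DK}, applied to arrays. We define a process
$(X,\pi)$, where $X\in\mathcal X_n$ and $\pi$ is a permutation that assigns a
level to each population. Initially, $X$ has the stationary law of the
$n$-system, and $\pi$ is uniform and independent of $X$. Between lookdown
events, $X$ follows the divergence chain and $\pi$ is constant.

At an event $(i,j)$ with $j\le n$, let $v=\pi^{-1}(i)$ and $w=\pi^{-1}(n)$.
Population $w$ is replaced by a copy of $v$. The new permutation $\pi'$ gives
the levels $i$ and $j$ to $v$ and $w$, in an order decided by a fair coin. For
every other population $z$, we set
$\pi'(z)=\pi(z)+\mathbf 1_{\{\pi(z)\ge j\}}$. After the event, $v$ and $w$ have
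identical rows and the same ancestor. Together with (N), this shows that
$X\circ\pi^{-1}$ follows the lookdown dynamics, with the same ancestry.

The map $(\pi,(i,j),\text{coin})\mapsto(v,w,\pi')$ is injective, because
$\{i,j\}=\{\pi'(v),\pi'(w)\}$ and $\pi$ can then be recovered from $\pi'$. Its
domain has $n!\,n(n-1)$ elements, so it is a bijection onto the set of all
triples $(v,w,\pi')$ with $v\ne w$. By induction, the successive pairs $(v,w)$
are independent and uniform, and the current permutation is uniform and
independent of them. Since the events occur at rate $\binom n2$, the process $X$
is the $n$-system, and $\pi(t)$ is uniform and independent of $X(t)$. As $X(t)$
is exchangeable, $X(t)\circ\pi(t)^{-1}$ has the same law as $X(t)$. The pair
$(X,\pi)$ is stationary, and so it extends to $t\in\R$. \qed

\subsection{Proof of Lemma~\ref{lemFamilies}}

We use the following result of Donnelly and
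Kurtz~\cite[Theorems~1.1 and~3.2]{DK}.

\begin{quoted} \label{thmDK}
At time $s$, give the particles colors from a finite set, in an exchangeable way
and independently of the later lookdown events. Let copies inherit the color of
their parent. Then the colors are exchangeable at every fixed later time. Almost
surely, their proportions among the first $n$ levels converge, uniformly on
compact time intervals, to a Wright--Fisher diffusion.
\end{quoted}

We also use two classical properties of this
diffusion~\cite[Chapter~8]{Durrett}. A coordinate that reaches $0$ stays there,
and almost surely two positive coordinates do not reach $0$ at the same time.

For $\ell\ge2$, we have
$\E[\zeta_{s,\ell}-s]=\sum_{j\ge\ell}\binom j2^{-1}=2/(\ell-1)$. The death times
are thus finite, and they are nonincreasing in $\ell$ and tend to $s$. Since the
descendants of a particle lie above it, the family of level $\ell$ is present at
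time $t$ if and only if $t<\zeta_{s,\ell}$.

Fix $\ell$ and $\eta>0$. At time $s$, color the levels red, blue or green,
uniformly and independently. Only finitely many families are present after time
$s+\eta$. Given the lookdown events, there is therefore a positive probability
that family $\ell$ is red, that family $\ell+1$ is blue, and that all the other
families present after time $s+\eta$ are green. On this event, $Z^n_{s,\ell}$
and $Z^n_{s,\ell+1}$ are the red and blue proportions after time $s+\eta$. Every
almost sure property of these proportions thus holds almost surely for the two
families.

This gives the locally uniform convergence to continuous functions that are
absorbed at $0$. At each rational time, a color that is present has a positive
proportion, by de Finetti's theorem. Hence $Z_{s,\ell}$ is positive on
$(s+\eta,\zeta_{s,\ell})$. Finally, the two coordinates cannot vanish together,
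so $\zeta_{s,\ell}\ne\zeta_{s,\ell+1}$ when these times exceed $s+\eta$. Letting
$\eta\to0$ finishes the proof. \qed

\end{document}
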